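# Lifting Criteria for mod p Galois Representations into Reductive Groups

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $k$ be a perfect field of characteristic $p$. We classify the split adjoint groups $G$ for which every continuous homomorphism from the absolute Galois group of a field to $G(k)$ lifts to $G(W_2(k))$. For $p$ odd the classification covers all split reductive groups, and all reductive group schemes over $W(k)$ if $k$ is finite.

## §1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, let $W(k)$ be its ring of Witt vectors, and put $R:=W_2(k)=W(k)/p^2W(k)$. We write $\Gamma_K$ for the absolute Galois group of a field $K$.

For $k$ finite and $K$ a number field, Khare [9] proved that every continuous homomorphism $\Gamma_K\to GL_2(k)$ lifts to $GL_2(R)$. Serre observed that the proof works for every $K$, and they asked whether the same holds for $GL_n$ (see [10, Question 1.1]). De Clercq and Florence [5] gave a positive answer for $n=2$ with any $k$, and for $n\le4$ with $k=\mathbb F_2$. Merkurjev and Scavia [11], [12] showed that the answer is negative in all other cases with $n\geq 2$.

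The question makes sense for homomorphisms
$$\rho:\Gamma_K\to G(k),$$
where $G$ is any reductive group scheme over $W(k)$. Over number fields, $G$-valued lifts are known under hypotheses on $p$, on the image, and on the local behaviour of $\rho$ (see [7], and [13] for recent results on $GL_n$). Over arbitrary fields we know of no classification beyond $GL_n$. Here we give one for all root systems.

**1.1. The problem.** Fix a field $F$. We say that $G$ has the *lifting property* if, for every extension $K/F$, every continuous $\rho:\Gamma_K\to G(k)$ lifts to a continuous homomorphism $\Gamma_K\to G(R)$. A field of characteristic $p$ has $p$-cohomological dimension at most $1$, so there is no obstruction in that case. We therefore assume throughout that $\operatorname{char}F\neq p$.

**1.2. The list.** Call an irreducible root system *$k$-small* if it appears in the row for $k$ below.

| $k$ | $k$-small root systems |
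|---|---|
| $\mathbb F_2$ | $A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ C_3,\ D_4,\ G_2$ |
| $\mathbb F_3$ | $A_1,\ B_2$ |
| any other field | $A_1$ |

**1.3. Main Theorem.** *Let $G$ be a split reductive group scheme over $W(k)$, with root system $\Phi$.*

**a)** *If $G$ has the lifting property, then every irreducible component of $\Phi$ is $k$-small.*

**b)** *The converse holds in each of the following cases:*

- *$p$ is odd;*
- *$G$ is adjoint;*
- *$p=2$, $\sqrt{-1}\in F$, and $\Phi$ has no component of type $A_3$, $B_3$ or $D_4$.*

In the first two cases the answer is thus independent of $F$.

**1.4. Corollary.** *Each of $GSp_{2n}$ and $SO_{2n+1}$ has the lifting property if and only if $n=1$ or*
$$(n,|k|)\in\{(2,2),\ (2,3),\ (3,2)\}.$$
*A split simple group of exceptional type has the lifting property if and only if it is of type $G_2$ and $k=\mathbb F_2$.*

For $p$ odd we also treat unitary groups and the other non-split forms.

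**1.5. Theorem.** *Let $p$ be odd, let $k$ be finite, and let $G$ be any reductive group scheme over $W(k)$. Then $G$ has the lifting property if and only if each simple factor of $G^{\rm ad}$ is a Weil restriction of $PGL_2$ or, when $k=\mathbb F_3$, is $PGSp_4$.*

For $p=2$ the isogeny type matters, and we do not settle all non-adjoint or non-split groups (see 4.7).

**1.6. On the proofs.** The lifting property passes from $G$ to the adjoint group of each reductive subgroup of maximal rank (see 2.3). This adapts a reduction of Vasiu [14, 4.3.3 and 4.3.4], who used it to study sections of $G(R)\to G(k)$. Combined with [11] and [12], it excludes the groups of large rank. It leaves the following negative cases to be proved:

- type $B_2$, in every characteristic;
- $PGL_3$ in characteristic $3$;
- types $B_4$, $C_4$ and $F_4$ over $\mathbb F_2$.

We give two obstructions. For $p$ odd, the $p$-th power of a lifted commutator vanishes on the generators of negligible cohomology found in [11], but not on $G(R)$ (see 4.1 and 4.2). For $p=2$, we exhibit six commuting reflections that have no commuting lifts (see 4.3). The positive cases come from the root lattices $A_n$, $E_7$ and $E_8$ (see §3).

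## §2. Preliminaries

Notation is fixed in 2.1. Three reductions are proved in 2.2 to 2.4, and 2.5 states the results of Merkurjev and Scavia that we use.

**2.1. Notations and conventions.** Reductive group schemes are over $W(k)$ and have connected fibres. They are assumed split unless $k$ is finite. So $G$ has a Borel subgroup, whose unipotent radical we denote by $U_G$. Let $G^{\rm ad}$ be the adjoint group and $G^{\rm sc}$ the simply connected cover of the derived group. For compatible Borel subgroups, the maps $G^{\rm sc}\to G\to G^{\rm ad}$ identify the three unipotent radicals.

The Lie algebra $\mathfrak g:=\operatorname{Lie}(G_k)$ fits into an exact sequence
$$0\to\mathfrak g\to G(R)\to G(k)\to1,$$
in which $G(k)$ acts on $\mathfrak g$ by the adjoint representation. Let $\gamma_G\in H^2(G(k),\mathfrak g)$ be its class.

Homomorphisms from Galois groups are continuous, with discrete targets. Following Serre, a class in $H^2(H,M)$ is *negligible* if its pull-back along every homomorphism $\Gamma_K\to H$, for every $K/F$, is zero. Negligibility is preserved by pull-back in $H$ and by push-forward in $M$. The group $G$ has the lifting property exactly when $\gamma_G$ is negligible. A product has the lifting property exactly when each factor does.

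**2.2. Lemma.** *Let $P$ be a subgroup of $G(k)$ containing a conjugate of $U_G(k)$. Suppose that for every $K\supset F(\mu_p)$, every homomorphism $\Gamma_K\to P$ lifts to $G(R)$. Then $G$ has the lifting property.*

*Proof:* Every finite $p$-subgroup of $G(k)$ is conjugate into $U_G(k)$. For $k$ finite, this holds because $U_G(k)$ is a Sylow subgroup. In general it follows from the theorem of Borel and Tits [1, §3] that, over a perfect field, a unipotent subgroup of $G(k)$ lies in the unipotent radical of a parabolic $k$-subgroup.

So for any $\rho:\Gamma_K\to G(k)$ there is a finite separable extension $K'/K$, of degree prime to $p$ and containing $\mu_p$, such that $\rho(\Gamma_{K'})$ is conjugate into $P$. The class $\rho^*\gamma_G$ vanishes over $K'$. Restriction $H^2(K,\mathfrak g)\to H^2(K',\mathfrak g)$ is injective, so $\rho^*\gamma_G=0$. ∎

**2.3. Lemma.** *Let $H$ be a closed reductive subgroup scheme of $G$, and put $\mathfrak h:=\operatorname{Lie}(H_k)$.*

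**1)** *Suppose $\mathfrak h$ is a direct summand of the $H(k)$-module $\mathfrak g$. If $G$ has the lifting property, then so does $H^{\rm ad}$.*

**2)** *The hypothesis on $\mathfrak h$ holds if $H$ contains a maximal torus of $G$.*

*Proof:* The restriction of $\gamma_G$ to $H(k)$ is the image of $\gamma_H$ under $\mathfrak h\hookrightarrow\mathfrak g$. Applying an equivariant projection $\mathfrak g\to\mathfrak h$ shows that $\gamma_H$ is negligible. Push it to $\operatorname{Lie}(H_k^{\rm ad})$ and restrict it to $U_H(k)=U_{H^{\rm ad}}(k)$. The result is the restriction of $\gamma_{H^{\rm ad}}$, so 1) follows from 2.2.

For 2), pass to a finite unramified extension splitting the torus. Let $V\subset\operatorname{Lie}(G)$ be the sum of the root spaces not contained in $\operatorname{Lie}(H)$, so that $\operatorname{Lie}(G)=\operatorname{Lie}(H)\oplus V$. On the generic fibre, $V$ is the orthogonal complement of $\operatorname{Lie}(H)$ for a non-degenerate invariant form, hence is $H$-stable. By flatness, $V$ is $H$-stable integrally. It is also Galois stable, so the decomposition descends to $W(k)$. Now reduce modulo $p$. ∎

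Every closed root subsystem of a split group is the root system of a split reductive subgroup scheme containing the maximal torus [6, Exp. XXII, 5.4.7 and 5.10.1]. Thus 2.3 applies to all closed subsystems, including the whole root system.

**2.4. Lemma.** **1)** *If $G^{\rm sc}$ has the lifting property, then so does $G$.*

**2)** *If $G^{\rm ad}$ has the lifting property and the center of $G^{\rm sc}$ has order prime to $p$, then $G$ has the lifting property.*

*Proof:* Part 1) follows from 2.2, since $U_{G^{\rm sc}}=U_G$. In 2), the isogeny $G^{\rm sc}\to G^{\rm ad}$ is étale. So $\gamma_{G^{\rm sc}}$ is the pull-back of $\gamma_{G^{\rm ad}}$, and 1) applies. ∎

**2.5. Theorem** (Merkurjev–Scavia). **1)** *Let $H$ be a finite $p$-group and $M$ an $\mathbb F_p[H]$-module. Every negligible class in $H^2(H,M)$ is a sum of classes*
$$\operatorname{cor}_S^H(A\cup\chi),$$
*where $A\in M$, $S$ is the stabilizer of $A$, and $\chi\in H^2(S,\mathbb Z)$.*

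**2)** *Let $p=2$. The group $GL_3$ fails the lifting property if $k\ne\mathbb F_2$, and $GL_5$ fails it if $k=\mathbb F_2$.*

Part 1) is the main theorem of [11], in the form given in [12, Theorem 2.2]. It is stated there for fields with enough roots of unity. This suffices, because a class negligible over $F$ is negligible over $\bar F$. Part 2) is contained in [12, Theorem 1.1].

## §3. Existence of lifts

The symplectic cases are treated in 3.1 by Kummer theory. The remaining types of 1.2 are treated in 3.2 and 3.3.

**3.1. Proposition.** *Suppose $n=1$ or $(n,|k|)\in\{(2,2),(2,3),(3,2)\}$. Then $GSp_{2n}$ and $PGSp_{2n}$ have the lifting property. If moreover $p=2$ and $\sqrt{-1}\in F$, then $Sp_{2n}$ has it too.*

*Proof:* Let $L\subset\mathbb Z^{n+1}$ be the lattice of vectors with coordinate sum $0$. Let $Y\subset L\otimes L$ be the lattice of symmetric tensors. Its elements are the symmetric integral matrices of size $n+1$ with all row sums $0$. Such a matrix is freely determined by its entries above the diagonal. Hence $Y$ has the basis
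$$(e_i-e_j)\otimes(e_i-e_j),\qquad 1\le i<j\le n+1, \tag{1}$$
which is permuted by the symmetric group $\mathfrak S_{n+1}$.

Realize $GSp_{2n}$ on $L\oplus L^\vee$. For $t\in\mathbb G_m$, $s\in GL(L)$ and a symmetric tensor $b:L^\vee\to L$, put
$$m(t,s,b):=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}ts&0\\0&(s^\vee)^{-1}\end{pmatrix}.$$
This is a similitude with multiplier $t$, and
$$m(t,s,b)\,m(t',s',b')=m\bigl(tt',\,ss',\,b+t(s\otimes s)b'\bigr). \tag{2}$$

Put $S:=\{1\}$ if $n=1$, and $S:=\mathfrak S_{n+1}$ otherwise. In all our cases $S$ acts faithfully on $L\otimes k$. Define
$$P:=\{m(1,s,b)\mid s\in S,\ b\in Y\otimes k\}\cong (Y\otimes k)\rtimes S.$$
For $n=1$ this is the group of upper unitriangular matrices. In the other three cases the index of $S$ in $GL(L\otimes k)$ is $1$, $8$ and $7$ respectively, hence prime to $p$. So $P$ contains a Sylow $p$-subgroup of the Siegel parabolic, and therefore of $GSp_{2n}(k)$. In every case 2.2 applies to $P$.

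Let $K\supset F(\mu_p)$, and let $\rho:\Gamma_K\to P$ be given by $\sigma\mapsto m(1,s_\sigma,b_\sigma)$. Then $s$ makes $Y$ a $\Gamma_K$-module, and $b$ is a cocycle with values in $Y\otimes k$. Let $E$ be the étale $K$-algebra attached to the $\Gamma_K$-set (1). By Shapiro's lemma and Kummer theory, the map
$$H^1(K,Y\otimes\mu_{p^2})\to H^1(K,Y\otimes\mu_p)$$
is the surjection $E^\times/E^{\times p^2}\to E^\times/E^{\times p}$.

Let $\varepsilon$ be the cyclotomic character modulo $p^2$; it is trivial modulo $p$. As $R$ is free over $\mathbb Z/p^2$, the map
$$H^1(K,Y\otimes R(\varepsilon))\to H^1(K,Y\otimes k)$$
is also surjective. Coboundaries lift, so $b$ itself lifts to a cocycle $\tilde b$. By (2),
$$\sigma\mapsto m(\varepsilon(\sigma),s_\sigma,\tilde b_\sigma)$$
is a homomorphism to $GSp_{2n}(R)$ lifting $\rho$. If $p=2$ and $\sqrt{-1}\in F$, then $\varepsilon=1$ and the lift lies in $Sp_{2n}(R)$. The assertion for $PGSp_{2n}$ follows from 2.3. ∎

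**3.1.1. Remark.** For $n=1$ this is Khare's argument. Kummer theory for permutation modules is also the method used for $GL_4(\mathbb F_2)$ in [5] and [12]. The same three exceptional pairs occur in the problem of realizing symplectic representations on the torsion of abelian varieties (see [3] and its references). Such a realization gives another source of lifts.

**3.2. Proposition.** *Let $G$ be the split adjoint group of type $B_3$ or $D_4$ over $\mathbb Z_2$. Then $G(\mathbb Z_2)\to G(\mathbb F_2)$ has a section. In particular $G$ has the lifting property.*

*Proof:* The construction is classical (compare [2, Ch. VI, §4, exercises] and [8]). Let $\Lambda$ be the root lattice $E_7$ or $E_8$, with the form $q(x)=(x,x)/2$. The half-discriminant of $E_7$ and the discriminant of $E_8$ are units. So $SO(\Lambda)$ is semisimple over $\mathbb Z_2$ [4, Appendix C]. Its special fibre is split: this is automatic in type $B_3$, and $E_8/2E_8$ is hyperbolic. Hence $SO(\Lambda)$ is split.

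Let $\mathcal W^+\subset SO(\Lambda)(\mathbb Z_2)$ be the rotation subgroup of the Weyl group. An element $w\in\mathcal W^+$ congruent to $1$ modulo $2$ satisfies $w^2=1$, by Minkowski's lemma. Then $(1+w)/2$ is an orthogonal projector of $\Lambda$. Since $\Lambda$ is indecomposable, $w=\pm1$.

For $E_7$ we have $G=SO(\Lambda)$ and $-1\notin\mathcal W^+$. So $\mathcal W^+\to G(\mathbb F_2)$ is injective. Both groups have order $2^9\cdot3^4\cdot5\cdot7$.

For $E_8$ we have $G=SO(\Lambda)/\mu_2$ and $\mu_2(\mathbb F_2)=1$. So the composite
$$\mathcal W^+/\{\pm1\}\to G(\mathbb Z_2)\to G(\mathbb F_2)$$
is injective. Its source and target both have order $2^{12}\cdot3^5\cdot5^2\cdot7$. In each case the reduction map is therefore an isomorphism on a subgroup of $G(\mathbb Z_2)$. ∎

**3.2.1. Remark.** These two groups are absent from the list of groups with $\gamma_G=0$ in [14, Theorem 4.5]. That list is therefore incomplete for $k=\mathbb F_2$. We do not use it.

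**3.3. Corollary.** *For $k=\mathbb F_2$, the split adjoint groups of types $A_2$, $A_3$ and $G_2$ have the lifting property.*

*Proof:* Let $G$ be split adjoint of type $D_4$. Since $A_2$ and $A_3$ are closed subsystems of $D_4$, these two cases follow from 3.2 and 2.3.

The split group of type $G_2$ is the fixed subgroup scheme of a pinned automorphism $\tau$ of $G$ of order $3$. As $3$ is invertible in $k$, its Lie algebra $\mathfrak g^\tau$ has the invariant complement $(\tau-1)\mathfrak g$. So 2.3 1) applies. ∎

## §4. Obstructions to lifting

Odd characteristic is treated in 4.1 and 4.2, and characteristic $2$ in 4.3 and 4.4. The results of §1 are deduced in 4.5 and 4.6.

**4.1. Key Lemma.** *Let $H$ be a finite $p$-group, $I$ the augmentation ideal of $\mathbb F_p[H]$, and $M$ an $\mathbb F_p[H]$-module. Let $a,b\in H$ be such that $c:=[a,b]$ is central of order $p$. Put $N:=1+c+\dots+c^{p-1}$. Assume that:*

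*i) $NIM=0$;*

*ii) if $A\in M$ is fixed by $c$ and has stabilizer $S\neq H$, then $\sum_{h\in H/S}hA=0$.*

*Then, in every extension of $H$ by $M$ with negligible class, all lifts $\tilde a,\tilde b$ of $a,b$ satisfy $[\tilde a,\tilde b]^p=1$.*

*Proof:* In any extension of $H$ by $M$, the element $[\tilde a,\tilde b]^p$ lies in $M$. The subgroup $M$ becomes central modulo $IM$. So changing the lifts multiplies $[\tilde a,\tilde b]$ by some $z\in IM$, and changes its $p$-th power by $Nz=0$. We obtain a map
$$\delta:H^2(H,M)\to M,$$
which is additive by the definition of the Baer sum. By 2.5 1), it suffices to show that $\delta$ kills each class $\xi=\operatorname{cor}_S^H(A\cup\chi)$, where $S$ is the stabilizer of $A$.

View $\chi$ as a character $S\to\mathbb Q/\mathbb Z$. Put $X:=H/S$ and choose coset representatives $r_x$. Under Shapiro's isomorphism, $\chi$ corresponds to the cocycle
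$$f:H\to(\mathbb Q/\mathbb Z)[X],\qquad f(h)=\sum_{x\in X}\chi(r_x^{-1}h\,r_{h^{-1}x})\,x.$$
The group
$$\mathcal E:=\{(v,h)\in\mathbb Q[X]\rtimes H\mid v\equiv f(h)\bmod\mathbb Z[X]\}$$
is an extension of $H$ by $\mathbb Z[X]$. Its push-out along
$$\pi:\mathbb Z[X]\to M,\qquad hS\mapsto hA,$$
has class $\xi$.

Let $(v,c)$ be the commutator of lifts of $a$ and $b$ to $\mathcal E$. Write $\deg$ for the sum of the coefficients of an element of $\mathbb Q[X]$. The map $(v',h)\mapsto\deg v'$ is a homomorphism $\mathcal E\to\mathbb Q$, so $\deg v=0$. Also $(v,c)^p=(Nv,1)$, and therefore
$$\delta(\xi)=\pi(Nv).$$

Suppose $c\notin S$. Since $c$ is central, $\langle c\rangle$ acts freely on $X$. The $c$-invariant element $Nv\in\mathbb Z[X]$ is then equal to $Nv'$ for some $v'\in\mathbb Z[X]$. Comparing degrees gives $\deg v'=0$. Thus $\pi(v')\in IM$, and $\delta(\xi)=N\pi(v')=0$ by i).

Suppose $c\in S$, and write $\chi(c)=j/p$ with $j\in\mathbb Z$. Then $c$ acts trivially on $X$ and $f(c)=(j/p)\sum_x x$. So
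$$Nv=pv\equiv j\sum_x x \pmod{p\mathbb Z[X]},$$
and $\delta(\xi)=j\sum_{h\in H/S}hA$. If $S\ne H$, this vanishes by ii). If $S=H$, then $\chi$ kills the commutator $c$, so $p$ divides $j$ and again $\delta(\xi)=0$. ∎

**4.2. Proposition.** *Let $p$ be odd.*

**1)** *Let $G=PGL_3$, and let $H\subset G(k)$ be generated by two non-commuting upper unitriangular matrices $a,b$. Then the restriction of $\gamma_G$ to $H$ is not negligible.*

**2)** *If $k\ne\mathbb F_3$, then neither $Sp_4$ nor $PGSp_4$ has the lifting property.*

The analogue of 1) for $GL_3(\mathbb F_p)$ is due to Merkurjev and Scavia [11].

*Proof:* By 2.4 2), in part 2) it suffices to treat $G=Sp_4$. We handle the two groups together.

Let $\theta$ be the highest root. Write $x_\alpha$ for the root homomorphisms and $X_\alpha$ for the root vectors. The coroot $\theta^\vee$ defines a grading
$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2.$$
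Here $\mathfrak g_2=kX_\theta$ and $\mathfrak g_1=kX_\alpha\oplus kX_\beta$, with $\alpha+\beta=\theta$. The map $\operatorname{ad}X_\theta$ is injective on $\mathfrak g_{-2}$ and on $\mathfrak g_{-1}$. Its kernel $\mathfrak c$ on $\mathfrak g_0$ is as follows.

- For $PGL_3$ we have $X_\theta=E_{13}$ and $\mathfrak g_1=kE_{12}\oplus kE_{23}$. The space $\mathfrak c$ is spanned by the class of $E_{22}$, which acts invertibly on $\mathfrak g_1$. These statements also hold for $p=3$.
- For $Sp_4$ we have $\mathfrak c=\mathfrak{sl}_2$, and $\mathfrak g_1$ is its standard module.

Let $Q$ be the Heisenberg subgroup scheme generated by the root groups of $\alpha$, $\beta$ and $\theta$. Let $y:Q(k)\to\mathfrak g_1$ be the natural homomorphism with kernel $x_\theta(k)$. For $A\in\mathfrak g_i$ and $h\in Q(k)$ we have
$$(h-1)A\equiv[y(h),A]\bmod\mathfrak g_{\ge i+2},\qquad (x_\theta(t)-1)A\equiv t[X_\theta,A]\bmod\mathfrak g_{\ge i+4}. \tag{3}$$

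In 1), the group $H$ lies in $Q(k)$. In 2), choose a finite additive subgroup $J\subset k$ containing $1$, with $|J|=9$ if $p=3$. This is possible because $k\ne\mathbb F_3$. Let $H$ be generated by $x_\alpha(J)$ and $x_\beta(J)$, and put $a:=x_\alpha(1)$ and $b:=x_\beta(1)$. Then $[a,b]=x_\theta(\pm2)$.

In both cases $H$ is a finite $p$-group, and $c=[a,b]=x_\theta(t)$ with $t\neq0$ is central of order $p$. We check the hypotheses of 4.1 for $M=\mathfrak g$.

*Condition i).* By (3), the operator $N=(c-1)^{p-1}$ raises degrees by at least $4$, and $I$ raises them by at least $1$. So $NI\mathfrak g=0$.

*Condition ii).* Let $A$ be fixed by $c$. By (3), its component of lowest degree is killed by $\operatorname{ad}X_\theta$. Hence $A\in\mathfrak g_{\ge0}$, and its component $A_0$ of degree $0$ lies in $\mathfrak c$.

Let $S$ be the stabilizer of $A$, of index $p^m$ with $m\ge1$. Choose a chain $S=S_0\subset\dots\subset S_m=H$ in which each group is normal of index $p$ in the next. Choose $h_i\in S_i\setminus S_{i-1}$. Then
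$$\sum_{h\in H/S}hA=(h_m-1)^{p-1}\cdots(h_1-1)^{p-1}A\ \in\ I^{m(p-1)}A.$$
For reasons of degree, this vanishes if $A_0=0$ or if $m(p-1)\ge3$.

It remains to show that $m\ge2$ when $p=3$ and $A_0\ne0$. By (3), the homomorphism
$$H\to\mathfrak g_1,\qquad h\mapsto[y(h),A_0],$$
kills $S$. It is thus enough to see that its image has at least $9$ elements. In 1), $A_0$ acts invertibly on $\mathfrak g_1$, and $y(a)$, $y(b)$ are linearly independent because $a$ and $b$ do not commute. In 2), one of $[X_\alpha,A_0]$ and $[X_\beta,A_0]$ is non-zero, and the image contains all its multiples by $J$. This proves ii).

Now lift $a$ and $b$ to $\tilde a,\tilde b\in Q(R)$. Their commutator is $x_\theta(\tilde t)$ for a unit $\tilde t$, so
$$[\tilde a,\tilde b]^p=x_\theta(p\tilde t)\neq1.$$
By 4.1, the restriction of $\gamma_G$ to $H$ is not negligible. ∎

**4.3. Proposition.** *Let $p=2$, and let $m\geq1$ be such that $k^m$ has at least four elements. Then $SO_{4m+1}$ fails the lifting property. In particular, this holds for $SO_5$ if $k\ne\mathbb F_2$, and for $SO_9$ if $k=\mathbb F_2$.*

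*Proof:* Let $V=Re\perp V_1\perp V_2$, where $q(e)=1$ and $V_1$, $V_2$ are hyperbolic of rank $2m$ over $R$. Let $B$ be the polar form of $q$. Then
$$B(e,e)=2,\qquad B(e,V)\subset2R. \tag{4}$$
We use the same letters $e$, $q$, $B$ modulo $2$.

The space $V_1/2V_1$ has a totally singular subspace of dimension $m$. In it choose non-zero vectors $u_1,u_2,u_3$ with sum $0$. Choose $w_i\in V_1$ whose reductions satisfy $B(w_i,u_i)=1$. Since $q(e+u_i)=1$, the reflections
$$g_i:z\mapsto z+B(z,u_i)(e+u_i)$$
are involutions in $SO_{4m+1}(k)$. Define $u_j'$, $w_j'$ and $g_j'$ in the same way from $V_2$. The six vectors $e+u_i$, $e+u_j'$ are pairwise orthogonal in $V/2V$. So the six reflections commute.

Suppose they have commuting lifts $\tilde g_i,\tilde g_j'\in SO_{4m+1}(R)$. Put
$$z:=\sum_{i=1}^3(\tilde g_i-1)w_i,\qquad z':=\sum_{j=1}^3\bigl((\tilde g_j')^{-1}-1\bigr)w_j'.$$
Modulo $2$ we have $z=\sum_i(e+u_i)=e$, and likewise $z'=e$. Hence $B(z,z')=2$, by (4).

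On the other hand, $\tilde g_i$ and $\tilde g_j'$ are commuting isometries, so
$$B\bigl((\tilde g_i-1)w_i,\ ((\tilde g_j')^{-1}-1)w_j'\bigr)=B\bigl((\tilde g_j'-1)w_i,\ (\tilde g_i^{-1}-1)w_j'\bigr).$$
Both arguments on the right lie in $2V$, because $g_j'$ fixes $V_1/2V_1$ pointwise and $g_i$ fixes $V_2/2V_2$ pointwise. Summing over $i$ and $j$ gives $B(z,z')=0$. This contradicts $2\ne0$ in $R$.

Let $K:=\bar F((t_1))\cdots((t_6))$. The maximal pro-$2$ quotient of $\Gamma_K$ is $\mathbb Z_2^6$. Define $\rho$ by sending a basis of it to the six reflections. A lift of $\rho$ would have a finite $2$-group as its image, so it would factor through $\mathbb Z_2^6$. It would then provide commuting lifts, which do not exist. ∎

**4.4. Corollary.** *For $k=\mathbb F_2$, the group $PGSp_8$ fails the lifting property.*

*Proof:* Compose the standard symplectic form on $W(\mathbb F_4)^4$ with the trace to $\mathbb Z_2$. This gives a closed embedding
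$$\operatorname{Res}_{W(\mathbb F_4)/\mathbb Z_2}Sp_4\hookrightarrow Sp_8.$$
Both groups have absolute rank $4$. So the image $H$ of the first group in $PGSp_8$ is a reductive subgroup scheme containing a maximal torus. Its adjoint group is $\operatorname{Res}_{W(\mathbb F_4)/\mathbb Z_2}SO_5$. The reduction map of this group is $SO_5(W_2(\mathbb F_4))\to SO_5(\mathbb F_4)$. So $H^{\rm ad}$ fails the lifting property by 4.3, and 2.3 applies. ∎

**4.5. Proofs of 1.3 and 1.4.** Suppose $G$ has the lifting property. By 2.3, so does the split adjoint group of every closed subsystem of $\Phi$. Let $\Psi$ be a component of $\Phi$ that is not $k$-small. We obtain a contradiction in each of three cases.

**Case 1: $\Psi=B_2$.** Then $k\ne\mathbb F_2,\mathbb F_3$. The group $SO_5=PGSp_4$ fails the lifting property, by 4.2 2) if $p$ is odd and by 4.3 if $p=2$.

**Case 2: $\Psi\ne B_2$ and $k\ne\mathbb F_2$.** Then $\Psi$ contains a closed subsystem $A_2$. For $G_2$ take the long roots, and otherwise take a subdiagram. If $p$ is odd, $PGL_3$ fails the lifting property by 4.2 1). If $p=2$, it fails by 2.5 2) and 2.4 2).

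**Case 3: $k=\mathbb F_2$.** Then $\Psi$ has rank at least $4$ and is not $D_4$. If $\Psi$ is $A_4$ or has rank at least $5$, it has a subdiagram $A_4$, and $PGL_5$ fails the lifting property by 2.5 2) and 2.4 2). If $\Psi$ is $B_4$ or $F_4$, it contains a closed subsystem $B_4$, and 4.3 applies. If $\Psi=C_4$, then 4.4 applies.

This proves 1.3 a).

Suppose now that all components of $\Phi$ are $k$-small. The simple factors of $G^{\rm ad}$ have the lifting property:

- types $A_1$, $B_2$ and $C_3$, by 3.1;
- types $B_3$ and $D_4$, by 3.2;
- types $A_2$, $A_3$ and $G_2$, by 3.3.

This proves 1.3 b) for adjoint groups. If $p$ is odd, the center of $G^{\rm sc}$ has order a power of $2$, and 2.4 2) applies. In the last case of 1.3 b), $G^{\rm sc}$ is a product of groups $Sp_{2n}$ covered by 3.1 and, for $k=\mathbb F_2$, of groups $SL_3$ and $G_2$. The latter two are covered by 3.3 and 2.4 2). So $G$ has the lifting property by 2.4 1).

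Finally, the groups $SO_{2n+1}$ and $G_2$ are adjoint, and the positive cases for $GSp_{2n}$ are in 3.1. So 1.4 follows from 1.3. ∎

**4.6. Proof of 1.5.** Write
$$G^{\rm ad}=\prod_i\operatorname{Res}_{W(k_i)/W(k)}G_i,$$
with each $G_i$ absolutely simple. The reduction map of the $i$-th factor is $G_i(W_2(k_i))\to G_i(k_i)$. The condition of 1.5 is therefore sufficient, by 3.1 and 2.4 2).

For necessity, by 2.3 and 1.3 a) it is enough to show that a non-split absolutely simple adjoint group fails the lifting property. Such a group contains a reductive subgroup scheme of maximal rank whose adjoint group is $PGL_3$ or $PGU_3$:

- In type ${}^2A_n$ with $n\ge2$, take the image of the product of unitary groups $U_3\times U_1^{\,n-2}$.
- In types ${}^2D_n$ with $n\ge4$, ${}^3D_4$ and ${}^2E_6$, the roots fixed by the diagram automorphism form a closed subsystem of type $D_{n-1}$, $A_2$ and $D_4$ respectively. Take a closed $A_2$ in it. The associated subgroup scheme is Frobenius stable, so it descends.

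By 2.3 and 4.2 1), only $PGU_3$ over a finite field $k$ remains to be treated. Let $k'/k$ be the quadratic extension. The group $U_{PGU_3}(k)$ is non-abelian, and it lies in the upper unitriangular subgroup of $PGL_3(k')$ for a suitable splitting. Let $H$ be generated by two of its non-commuting elements. By 4.2 1), some homomorphism $\Gamma_K\to H$ does not lift to $PGL_3(W_2(k'))$. In particular it does not lift to the subgroup $PGU_3(W_2(k))$. ∎

**4.7. Remark.** For $p=2$, some hypothesis is needed in 1.3 b). Take $F=\mathbb R$ and $G=SL_2$ over $\mathbb Z_2$, and send complex conjugation to $1+E_{12}$. A lift $g\in SL_2(\mathbb Z/4)$ with $g^2=1$ would satisfy $\operatorname{tr}(g)\,g=2$, by Cayley–Hamilton. Its upper right entry is a unit, so $\operatorname{tr}(g)=0$. This gives $2=0$, which is false.

For $p=2$ we leave open the non-split groups, and the non-adjoint groups with $k$-small components that are not covered by 1.3 b) or 3.1, such as $Spin_7$ and $Spin_8$ for $k=\mathbb F_2$.
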